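\documentclass[a4paper,aps,prl,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\re}{\mathrm{Re}\,}

\begin{document}

\title{Exact Onset of Patterns in Population Dynamics with Cut-off Non-local Competition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when the one-dimensional Fisher equation with non-local competition forms patterns, for the two families of influence functions whose phase diagrams were mapped numerically by Fuentes, Kuperman and Kenkre. When the cut-off is long compared with the diffusion length, we prove that the phase boundary is exactly the line of linear instability. On one side of it every population, however far from equilibrium, becomes uniform. On the other side steady patterns exist, and their amplitude rises as a square root, without a jump. The critical ratio of cut-off to width grows as the square root of a logarithm, with a coefficient that we find for each family. The proof rests on an inequality for positive functions whose spectrum has an approximate gap.
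\end{abstract}

\maketitle

Organisms that share a diffusing nutrient, or that release a toxin, compete with neighbors some distance away. A population of this kind, a bacterial colony for instance, can break up into regularly spaced clusters in a perfectly uniform habitat. To predict or to prevent such clustering one needs to know more than the response to a small disturbance. A colony usually starts from a concentrated inoculum, and a strong disturbance might lock it into a pattern even when weak ones die out.

The simplest description is the Fisher equation \cite{fisher} with a non-local competition term,
\begin{equation}
u_t=Du_{xx}+au-bu\,(f*u). \label{model}
\end{equation}
Here $u$ is the density, and the influence function $f$ is even, non-negative and normalized. Fuentes, Kuperman and Kenkre \cite{fkk} found numerically that the ratio of the cut-off $x_c$ of $f$ to its width $\Sigma=[-(\ln f)''(0)]^{-1/2}$ appears to decide whether sizeable patterns form. They obtained nearly straight phase boundaries, with slope $9/2$ for one family of functions and about $8$ for another.

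It is known that a perturbation of wavenumber $k$ grows at the rate $-Dk^2-a\hat f(k)$, where $\hat f(k)=\int f(x)\cos kx\,dx$. This was shown in Ref.~\cite{fkk2}, which left the separation of large from small amplitudes as an open question. Patterns have since been constructed on the unstable side \cite{hr,fh}, and analyzed in detail for the square function \cite{nblm}. On the stable side, they have been excluded when $\hat f$ is positive or diffusion is sufficiently strong \cite{bnpr}, and global convergence in bounded domains is known for positive-definite competition \cite{pouchol}. These conditions do not reach the instability threshold of a function whose transform changes sign. We show below that, for weak diffusion, the two thresholds coincide for both families of Ref.~\cite{fkk}.

We measure time in units of $1/a$, density in units of $a/b$, and length in units of $x_c$. Thus $D$ stands for $D/(ax_c^2)$ from now on. With $R=x_c/\Sigma\ge0$, the two families are
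\begin{equation}
f(x)\propto e^{-R^2x^2/2}\qquad\text{and}\qquad f(x)\propto(1-x^2)^{R^2/2}\qquad(|x|<1), \label{families}
\end{equation}
with $f=0$ elsewhere. The first is the cut-off Gaussian. The second is the $q$-Gaussian, whose exponent is called $1/r$ in Ref.~\cite{fkk}. On a ring of length $L$, i.e., for $L$-periodic $u$, the threshold of linear stability is
\begin{equation}
D_L=\sup\left\{-\hat f(k)/k^2:\ k\in(2\pi/L)\mathbb Z,\ k\neq0\right\}.
\end{equation}
We write $k_L>0$ for a wavenumber that attains it, $D_\infty$ for the supremum over all $k\ne0$, and $\av{\cdot}$ for the average over the ring. Initial data are always bounded, non-negative and not identically zero.

\medskip
\noindent\emph{Theorem 1.} There are absolute constants $D_0,L_0,c,C>0$ such that the following holds for both families, for every $R\ge 0$, every $0<D\le D_0$ and every $L\ge L_0$.

(i) If $D\ge D_L$, every solution on the ring converges uniformly to $1$.

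(ii) If $D<D_L$, the uniform state is linearly unstable. If, moreover, no mode of the ring has exactly zero growth rate, there is a non-constant positive steady state.

(iii) Let $D=(1-\mu)D_L$ with $0<\mu\le c$, and measure the squared amplitude by $\mathcal A=\av{(u_x/u)^2}/k_L^2$. For every solution on the ring, the upper limit of the time average of $\mathcal A$ is at most $C\mu$. There is a steady state with $\mathcal A\ge c\mu$.

(iv) On the infinite line, a non-constant bounded positive steady state exists if and only if $D<D_\infty$. If $D>D_\infty$, every solution converges to $1$ uniformly in $|x|\le Vt$, for each $V<2\sqrt D$.
\medskip

The phase boundary is therefore the curve $D=D_\infty(R)$. We will find that, as $R\to\infty$,
\begin{equation}
D_\infty\sim\frac{e^{-R^2/2}}{\sqrt\pi\,R^5}\qquad\text{and}\qquad
\ln D_\infty=-\frac{1-\ln2}{2}\,R^2+O(R^{2/3}) \label{dinf}
\end{equation}
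for the two families respectively. Let $\mathcal L=\ln(ax_c^2/D)$ in the original units. As $\mathcal L\to\infty$, every point $R_c$ of the boundary then obeys
\begin{equation}
R_c^2=2\mathcal L-5\ln(2\mathcal L)-\ln\pi+o(1)\qquad\text{and}\qquad
R_c^2=\frac{2\mathcal L}{1-\ln2}+O(\mathcal L^{1/3}), \label{ratio}
\end{equation}
respectively. The critical ratio is not a constant of the family, but it depends on $x_c$ so weakly that the boundary looks straight in the $(\Sigma,x_c)$ plane. The second family has the larger slope, as observed, by a factor that tends to $(1-\ln2)^{-1/2}\approx1.81$. The corrections decay slowly, so we attach no weight to the closeness of this number to the quotient of the reported slopes.

Why should a criterion for infinitesimal disturbances govern those of any size? Put $w=u-1$ and $v=\ln u$. The Lotka--Volterra entropy $H=\av{w-v}\ge0$, used for Eq.~(\ref{model}) in Ref.~\cite{pouchol}, satisfies
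\begin{equation}
-\frac{dH}{dt}=\mathcal F_D[u]\equiv D\av{v_x^2}+\av{w\,f*w}. \label{entropy}
\end{equation}
Linear stability says that $\mathcal F_D\ge0$ when $v$ is replaced by $w$. We must prove the same inequality with $v=\ln(1+w)$, and no constant may be lost. What makes this possible is that, for large $R$, $\hat f$ falls steeply just before it turns negative. Long waves are then very costly, and $w$ almost has a gap in its spectrum. Mun and Rosenzweig \cite{mr} have used the Lebedev--Milin inequality under Fourier constraints in a similar spirit, to locate transitions of mass-conserving gradient flows. Their constraints follow from a periodicity of the interaction. Here the functional is different and the gap is only approximate.

We state the inequality for a general symbol. Consider a ring of any length, with wavenumbers $\xi$ and Fourier coefficients $\hat w(\xi)=\av{we^{-i\xi x}}$. For a bounded even real function $\kappa(\xi)$ let
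\begin{equation}
A=\av{v'^2},\qquad Q=\sum_\xi\kappa(\xi)|\hat w(\xi)|^2 .
\end{equation}

\medskip
\noindent\emph{Theorem 2.} There are absolute constants $\delta,c,C_1>0$ with the following property. Let $B\ge1$, and let $\beta$ be an even real function with $|\beta(x)|\le B/(1+x^2)$, whose transform obeys $\hat\beta\le1+\delta$ for $|\xi|\ge1$ and $\hat\beta\le4/5$ for $|\xi|\ge7/4$. Suppose that, at the wavenumbers of the ring,
\begin{equation}
\kappa\le-C_1B^2\quad(|\xi|<1),\qquad \kappa\le\min\{\xi^2,\hat\beta\}\quad(|\xi|\ge1). \label{hyp}
\end{equation}
Then every smooth positive periodic $u$ satisfies
\begin{equation}
A-Q\ge c\left[\min(A,A^2)+\av{\min(1,w^4)}\right]. \label{main}
\end{equation}
\medskip

The bound $\kappa\le\xi^2$ will be linear stability, and equality is allowed in it for a whole band of modes. In the proof, $c$ and $C$ denote positive absolute constants that may change from line to line. The norms $\|\cdot\|_p$ refer to the ring average, and $\|\cdot\|=\|\cdot\|_2$. We begin with an exact gap.

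\medskip
\noindent\emph{Lemma.} There is an absolute $\delta_1\in(0,1/4]$, and a Fourier multiplier $T$ with symbol bounded by $2$, for which the following holds. Let $u>0$ be smooth, with $\hat w=0$ for $|\xi|<1$. Let $\kappa\le\xi^2$ for $1\le|\xi|\le1+\delta_1$, let $\kappa\le2|\xi|-1$ for $1+\delta_1<|\xi|<2$, and let $\kappa\le9/10$ for $|\xi|\ge2$. Then
\begin{equation}
A-Q\ge c\|n\|^2,\qquad n=\min(|w|,w^2)+\min(|v'|,v'^2)+|v'-Tw|. \label{lemma}
\end{equation}
\medskip

To prove this, let $G=\sum_{\xi\ge1}\hat w(\xi)e^{i\xi x}$, continued analytically to the half-plane $x+iy$, $y>0$. The harmonic extension $U=1+2\re G$ of $u$ is positive. We use the associated Schur function, a standard device \cite{simon}:
\begin{equation}
s=\frac{G}{1+G},\qquad \sup|s|<1,\qquad U=\frac{1-|s|^2}{|1-s|^2}.
\end{equation}
Its spectrum lies in $\xi\ge1$. For $j\ge0$ define $G_j=\sum_{m>j}s^m/m$, whose spectrum lies in $\xi\ge j+1$. Since $G=\sum_{m\ge1}s^m$ and $G_j'=s^js'/(1-s)$, we have
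\begin{equation}
G=\sum_jG_j,\qquad \frac{|G'|^2}{U}=\sum_j|G_j'|^2,\qquad v=2\re G_0+\ln(1-|s|^2).
\end{equation}
Let $|\partial|$ have symbol $|\xi|$. Green's formula, with $|\nabla U|^2=4|G'|^2$, gives the identity on which everything rests:
\begin{equation}
\av{v\,|\partial|w}=\int_0^\infty\left\langle\frac{|\nabla U|^2}{U}\right\rangle dy
=2\sum_{\xi\ge1}\xi\sum_j|\hat G_j(\xi)|^2 . \label{green}
\end{equation}
In the first octave $1\le\xi<2$ only $j=0$ contributes, and $\hat G_0=\hat s=\hat G=\hat w$.

The higher frequencies are controlled by $S=\sum_{\xi\ge2}\xi\sum_j|\hat G_j(\xi)|^2$. Let the subscripts $<$ and $>$ denote the parts with $\xi<2$ and $\xi\ge2$, and let $W=-\ln(1-|s|^2)-|s|^2=\sum_{m\ge2}|s|^{2m}/m$. We claim that
\begin{equation}
\|G_>\|^2\le S,\qquad\|s_>\|^2\le S,\qquad \tfrac12\|s\|_4^4\le\av W\le4S. \label{S}
\end{equation}
The first bound is the Cauchy--Schwarz inequality, because at most $\xi$ of the numbers $\hat G_j(\xi)$ are non-zero. The second follows from $s=G_0-G_1$. For the third, $s^m/m=G_{m-1}-G_m$ has spectrum in $\xi\ge m$. Hence $\av{|s|^{2m}}/m\le2\sum_{\xi\ge2}\xi(|\hat G_{m-1}|^2+|\hat G_m|^2)$ for $m\ge2$, and we sum over $m$.

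Fix a smooth $\chi$ with values in $[0,1]$, equal to $1$ on $[-1,1]$ and to $0$ outside $[-2,2]$. Put $p(\xi)=(|\xi|-1)\chi\big((|\xi|-1)/\delta_1\big)$, and give $T$ the symbol $i\,\mathrm{sgn}(\xi)(1+p)$. Let $r=v'-Tw$, and let $h$ have Fourier coefficients $|\xi|p\,\hat w$, so that $-(Tw)'=|\partial|w+h$. We insert Eq.~(\ref{green}) in $A=\|r\|^2+2\av{v'Tw}-\|Tw\|^2$ and obtain
\begin{align}
A-Q={}&\|r\|^2+\sum_{1\le|\xi|<2}\left[\xi^2-(|\xi|-1-p)^2-\kappa\right]|\hat w|^2\nonumber\\
&+4S-2\sum_{\xi\ge2}(1+\kappa)|\hat G|^2-2\av{h(|s|^2+W)}. \label{identity}
\end{align}
The square bracket equals $\xi^2-\kappa$ for $|\xi|\le1+\delta_1$ and is at least $2|\xi|-1-\kappa$ elsewhere, so it is non-negative. The next two terms add up to at least $S/5$.

It remains to bound the last term. The multiplier $p$ vanishes for $|\xi|>3/2$, so $h$ is the real part of the convolution of $s$ with a kernel. By scaling, this kernel has $L^1$ norm at most $C\delta_1$. Thus $\|h\|_\infty\le C\delta_1$ and $\|h\|_4\le C\delta_1\|s\|_4$. The function $|s_<|^2$ has spectrum in $(-1,1)$ and is orthogonal to $h$, while $|s|^2-|s_<|^2=2\re(s\bar s_>)-|s_>|^2$. Therefore
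\begin{equation}
|\av{h(|s|^2+W)}|\le2\|h\|_4\|s\|_4\|s_>\|+\|h\|_\infty\left(\|s_>\|^2+\av W\right)\le C\delta_1S .
\end{equation}
For small $\delta_1$ we get $A-Q\ge\|r\|^2+S/10$. Finally, each of $w$ and $v'=Tw+r$ is the sum of a function with $L^4$ norm at most $C\|s\|_4$ and a function with $L^2$ norm at most $2\|G-s\|+\|r\|$. Since $G-s=G_>-s_>$, Eq.~(\ref{S}) yields $\|n\|^2\le C(S+\|r\|^2)$. This proves the Lemma.

Does the inequality survive when long waves are costly but not forbidden? They cannot simply be subtracted, since that may destroy positivity. To prove Theorem 2 we replace $u$ by a positive function $u_1$ with an exact gap, and compare the two.

Take $\delta=\delta_1/10$. Let $\chi_1$ be smooth and even, with values in $[0,1]$, equal to $1$ for $|\xi|\le1+\delta$ and to $0$ for $|\xi|\ge1+2\delta$. Set $\bar\kappa=\chi_1\xi^2+(1-\chi_1)\hat\beta$, and let $\bar Q$ be the corresponding quadratic form. Then $\kappa\le\bar\kappa$ for $|\xi|\ge1$, and $\bar\kappa\le\min(\xi^2,2)$ everywhere. The convolution kernel of $\bar\kappa$ is bounded by $CBP$, where $P(x)=1/(1+x^2)$. For $1-\delta\le\gamma\le1$, the rescaled symbol $\gamma^{-2}\bar\kappa(\gamma\xi)$ satisfies the conditions of the Lemma. Indeed, $\gamma(1+\delta_1)\ge1+2\delta$, $\gamma^2(1+2\delta_1)\ge1+\delta$, $2\gamma\ge7/4$ and $9\gamma^2/10\ge4/5$. Write $w=\ell+z$, where $\ell$ is the part with $|\xi|<1$. Then
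\begin{equation}
Q\le-C_1B^2\|\ell\|^2+\bar Q(z). \label{split}
\end{equation}

We now construct $u_1$. If $\ell=0$, take $u_1=u$ and $\rho=0$ below; the comparison is then trivial. Otherwise let $\eta\in(0,\delta]$ be a small constant. The constants $c,C$ do not depend on $\eta$ until it is fixed. Choose an even Schwartz function $\Phi\ge0$ of unit integral, with $\Phi(0)>0$ and with $\hat\Phi$ supported in $(-1,1)$. Define
\begin{equation}
\varepsilon=\eta^{-1}P(\eta\,\cdot)*|\ell|,\qquad
\theta=\eta\Phi(\eta\,\cdot)*\frac1{1+\varepsilon},\qquad \rho=\frac{1-\theta}\theta .
\end{equation}
For all $x,y$ we have $\varepsilon(x+y)\le2(1+\eta^2y^2)\varepsilon(x)$, and the same holds for $1/(1+\varepsilon)$ and $\varepsilon/(1+\varepsilon)$. Hence $\theta$ and $1-\theta$ are comparable to these two functions, and $|\theta'|\le C\eta\min(\theta,1-\theta)$. In particular $\rho$ is comparable to $\varepsilon$. Because $\ell$ is band-limited, $|\ell|+|\ell'|\le CP*|\ell|\le C\eta\varepsilon$. Altogether,
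\begin{equation}
|\ell|+|\ell'|+|\rho'|\le C\eta\rho,\qquad \|\rho\|\le C\eta^{-2}\|\ell\|. \label{rho}
\end{equation}
For small $\eta$, the function $g=\rho-\ell$ lies between $\rho/2$ and $2\rho$, and $|g'|\le C\eta g$. We put
\begin{equation}
w_1=\theta z,\qquad u_1=1+w_1=\frac{u+g}{1+\rho}>0,\qquad v_1=\ln u_1 .
\end{equation}
The spectrum of $w_1$ lies in $|\xi|\ge1-\eta$. The Lemma, rescaled with $\gamma=1-\eta$, provides a multiplier $T$ with bounded symbol and a function $n\ge0$ such that
\begin{equation}
\av{v_1'^2}-\bar Q(w_1)\ge c\|n\|^2,\qquad |w_1|+|v_1'|\le C(\sqrt n+n),\qquad|v_1'-Tw_1|\le Cn. \label{u1}
\end{equation}

We compare the competition terms first. The convolution of $u_1$ with a fixed wide dilate of $\Phi$ is constant, because of the gap. As $u_1>0$, the integral of $|w_1|$ over any unit interval is therefore at most $C$. Since $P$ and $\rho$ vary by bounded factors on unit intervals,
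\begin{equation}
Y\equiv P*|w_1|\le C,\qquad \big\|P*|\rho w_1|\big\|\le C\|P*\rho\|\le C\|\rho\|. \label{mass}
\end{equation}
Together with Eq.~(\ref{u1}), the first bound gives $Y^2\le CP*n$, and then $|w_1|Y\le C(n+P*n)$. Using $z=w_1+\rho w_1$ and $P\le P*P$, we find
\begin{equation}
\bar Q(z)-\bar Q(w_1)\le CB\left(\av{\rho|w_1|Y}+\big\|P*|\rho w_1|\big\|^2\right)\le CB\|\rho\|(\|n\|+\|\rho\|). \label{Qcomp}
\end{equation}

For the diffusion terms, let $\psi=\ln(u+g)$ and $q=\rho'/(1+\rho)$, so that $\psi'=v_1'+q$ and $|q|\le C\min(1,\rho)$. We have $v'=\psi'+X$ with $X=(g/u)(\psi'-g'/g)$. The difference $v'^2-\psi'^2=2\psi'X+X^2$ has two lower bounds:
\begin{equation}
v'^2-\psi'^2\ge-2\psi'g'/u,\qquad v'^2-\psi'^2\ge2(g'/g)X+X^2\ge-(g'/g)^2 .
\end{equation}
We use the first where $|w_1|\le1/4$ and $\rho\le1/8$. There $w=\ell+(1+\rho)w_1$ has modulus below $1/2$, so $|1/u-1|\le C(|w_1|+\rho)$. Also $|\psi'|(|w_1|+\rho)\le C(n+\rho)$ there, by Eq.~(\ref{u1}). We use the second bound elsewhere. There $n+\rho\ge c$, so that $|\psi'|\le C(n+\rho)$ and $|g'/g|\le C\eta(n+\rho)$. In both cases
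\begin{equation}
v'^2\ge\psi'^2-2\psi'g'-C\eta^2n^2-C\rho(n+\rho).
\end{equation}
Now $q-g'=\ell'-\rho q$, and $|v_1'\rho q|+|qg'|\le C\rho(n+\rho)$ because $|v_1'|\le C(1+n)$. Hence
\begin{equation}
v'^2\ge v_1'^2+2v_1'\ell'-C\eta^2n^2-C\rho(n+\rho).
\end{equation}
The cross term is small on average. Since $Tz$ is orthogonal to $\ell'$,
\begin{equation}
\av{v_1'\ell'}=\av{(v_1'-Tw_1)\ell'}-\av{\rho w_1\,T^*\ell'} .
\end{equation}
The function $T^*\ell'$ is band-limited, so it is reproduced by convolution with a fixed Schwartz kernel. Moving that kernel onto $\rho w_1$ and using Eqs.~(\ref{rho})--(\ref{mass}), we get $|\av{v_1'\ell'}|\le C\|\rho\|(\|n\|+\|\rho\|)$.

Collecting these estimates with Eqs.~(\ref{split}) and (\ref{Qcomp}), we arrive at
\begin{equation}
E\equiv A-Q\ge C_1B^2\|\ell\|^2+(c-C\eta^2)\|n\|^2-CB\|\rho\|(\|n\|+\|\rho\|).
\end{equation}
We fix $\eta$ small, and then $C_1$ large. By Eq.~(\ref{rho}), $E\ge c(\|n\|^2+B^2\|\rho\|^2)$. The relation $w=\ell+(1+\rho)w_1$ gives $\min(1,w^4)\le C(n^2+\rho^2)$, which accounts for the second term in Eq.~(\ref{main}). Next, $\bar Q(w_1)\le2\|w_1\|^2\le C(\|n\|+\|n\|^2)$, so Eqs.~(\ref{split}) and (\ref{Qcomp}) give $Q\le C(\sqrt E+E)$. Thus $A\le C(\sqrt E+E)$, which accounts for the first term. Theorem 2 is proved.

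To apply it, we choose a wavenumber $k_0$ at the foot of the steep fall of $\hat f$, measure length in units of $1/k_0$, and set
\begin{equation}
d=D_Lk_0^2,\qquad\kappa(\xi)=-\hat f(k_0\xi)/d,\qquad\text{so that}\qquad
\mathcal F_D=d\left[(D/D_L)A-Q\right]. \label{scaled}
\end{equation}
By the definition of $D_L$, $\kappa\le\xi^2$ at the wavenumbers of the ring. We check the remaining conditions for large $R$ and $L$.

Consider first the cut-off Gaussian. Let $\lambda=R^2$ and $Z=\int_{-1}^1e^{-\lambda x^2/2}dx$. Then
\begin{equation}
Z\hat f(k)=\sqrt{2\pi/\lambda}\,e^{-k^2/2\lambda}-I(k),\qquad I(k)=\int_{|x|>1}e^{-\lambda x^2/2}\cos kx\,dx. \label{gauss}
\end{equation}
With $\zeta=\lambda-ik$, we have $I=2e^{-\lambda/2}\re\big[e^{ik}\int_0^\infty e^{-\zeta t}e^{-\lambda t^2/2}dt\big]$. The second derivative of $e^{-\lambda t^2/2}$ is bounded by $\lambda$. Two integrations by parts then show that the integral differs from $1/\zeta$ by at most $|\zeta|^{-2}$. Uniformly in $k$, therefore,
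\begin{equation}
I(k)=I_0\sqrt{\frac{2}{1+k^2/\lambda^2}}\left[\cos\Big(k+\arctan\frac k\lambda\Big)+O(1/\lambda)\right],\qquad I_0=\frac{\sqrt2\,e^{-\lambda/2}}{\lambda}.
\end{equation}
Fix a small $\tau>0$, put $k_0=(1-\tau)\lambda$, and let $\lambda$ and $L$ be large in terms of $\tau$. For $|k|<k_0$ the first term of Eq.~(\ref{gauss}) dominates, and $Z\hat f\ge I_0e^{\tau\lambda/2}$. For $|\xi|\ge1$,
\begin{equation}
-Z\hat f(k_0\xi)\le I(k_0\xi)\le[1+O(\tau)]\,I_0\sqrt{2/(1+\xi^2)} .
\end{equation}
The ring has a wavenumber $k=(1+\tau)\lambda+O(1)$ at which the cosine exceeds $1-\tau$, and there the first term of Eq.~(\ref{gauss}) is $o(I_0)$. It follows that $Zd=[1+O(\tau)]I_0$. Since $\tau$ is arbitrary and $Z\sim\sqrt{2\pi/\lambda}$, this proves the first formula of Eq.~(\ref{dinf}).

For the majorant we take the discarded tail itself: $\beta(x)=(k_0Zd)^{-1}e^{-\lambda x^2/2k_0^2}$ for $|x|>k_0$, and $\beta=0$ otherwise. Then $\kappa\le\hat\beta=I(k_0\xi)/(Zd)$. For $|\xi|\ge1$ this is at most $[1+O(\tau)]\sqrt{2/(1+\xi^2)}$, which meets both requirements on $\hat\beta$ once $\tau$ is small. As $k_0Zd$ is comparable to $e^{-\lambda/2}$, we can take $B=C\lambda^2$. Finally, $\kappa\le-\frac12e^{\tau\lambda/2}\le-C_1B^2$ for $|\xi|<1$ when $\lambda$ is large.

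For the $q$-Gaussian let $\alpha=(R^2+1)/2$ and $k_0=\alpha$. Poisson's integral gives \cite{fkk2}
\begin{equation}
\hat f(\alpha\xi)=\Pi\,\xi^{-\alpha}J_\alpha(\alpha\xi),\qquad\Pi=\Gamma(\alpha+1)(2/\alpha)^\alpha\sim\sqrt{2\pi\alpha}\,(2/e)^\alpha .
\end{equation}
We use the following standard facts \cite{dlmf}: $|J_\alpha|\le1$; $(k^{-\alpha}J_\alpha)'=-k^{-\alpha}J_{\alpha+1}$; $J_\alpha>0$ on $(0,\alpha]$; and, uniformly for bounded $t$,
\begin{equation}
J_\alpha(\alpha+t\alpha^{1/3})=(2/\alpha)^{1/3}\mathrm{Ai}(-2^{1/3}t)+O(1/\alpha).
\end{equation}
The first two zeros of $\mathrm{Ai}(-x)$ are $2.33\ldots$ and $4.08\ldots$ For large $\alpha$, $J_\alpha$ is thus positive up to $t=1$, and is below $-c\alpha^{-1/3}$ for $2\le t\le3$. The latter range contains a wavenumber of the ring if $L\ge2\pi$. Hence
\begin{equation}
\Pi e^{-4\alpha^{1/3}}\le d\le\Pi e^{-\alpha^{1/3}/2},
\end{equation}
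which proves the second formula of Eq.~(\ref{dinf}). Since $\hat f$ decreases on $[0,\alpha]$, for $|\xi|<1$ we have $\kappa\le-\Pi J_\alpha(\alpha)/d\le-c\alpha^{-1/3}e^{\alpha^{1/3}/2}$, and this tends to $-\infty$. Take $\beta=(1+\delta)e^{-|x|}$, for which $B=2$ and $\hat\beta=2(1+\delta)/(1+\xi^2)$. For $1\le\xi^4\le1+\delta$ we have $\kappa\le\xi^2\le\hat\beta$. For larger $|\xi|$ we have $\kappa\le e^{4\alpha^{1/3}}|\xi|^{-\alpha}\le\xi^{-2}\le\hat\beta$ when $\alpha$ is large.

There are thus constants $R_0$ and $L_0$ such that Eq.~(\ref{main}) holds for both families whenever $R>R_0$ and $L\ge L_0$. In this range $d$ is bounded below uniformly in $L$. Moreover, $\xi_L=k_L/k_0$ obeys $1\le\xi_L^2=\kappa(\xi_L)\le1+\delta$, and so $d\le1$.

Smaller ratios are always unstable when diffusion is weak. For each $R$, $\hat f$ takes negative values: $\hat f=2f(1^-)k^{-1}\sin k+O(k^{-2})$ in the first family, and $J_\alpha$ changes sign in the second. By continuity and compactness there is $c_0>0$ such that, for each $R\le R_0$, we have $\hat f\le-c_0$ on some interval of length $c_0$ in $(0,1/c_0)$. After enlarging $L_0$, this gives $D_L\ge c_0^3$. We choose $D_0<c_0^3/2$. Then $D_L/2\le D\le D_0$ forces $R>R_0$, so Eq.~(\ref{main}) is available wherever Theorem 1 needs it.

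We can now prove Theorem 1. We use three results of Hamel and Ryzhik \cite{hr}, valid for any normalized $f\ge0$ that is bounded below by a positive constant near the origin. First, every solution is global and bounded (their Theorem 1.2). Second, $\liminf_{t\to\infty}\min_{|x|\le Vt}u>0$ for $V<2\sqrt D$ (Theorem 1.3). Third, bounded positive steady states lie between two positive constants, uniformly for $D$ in a compact interval, and the upper constant depends only on $f$ and the lower end of that interval (Lemma 2.1). For $t\ge1$, solutions are positive and smooth with bounded derivatives, by the maximum principle and parabolic regularity.

For (i), Eqs.~(\ref{entropy}), (\ref{main}) and (\ref{scaled}) give $-dH/dt\ge cd\av{\min(1,w^4)}$. The right side is integrable and Lipschitz in time, so it tends to zero. Since $u_x$ is bounded, $w\to0$ uniformly.

For (ii) we follow the degree argument of Ref.~\cite{hr}. Since $\hat f(k)\ge1-k^2/2$, every positive periodic $u\le M$ satisfies
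\begin{equation}
\mathcal F_{D'}[u]\ge\av{w^2}\qquad\text{for }D'\ge M^2/2 . \label{large}
\end{equation}
Let $k_*$ be an unstable wavenumber whose higher multiples are all strictly stable. Under the hypothesis of (ii), the largest unstable wavenumber of the ring qualifies. Among even continuous functions of period $2\pi/k_*$, the steady states at diffusion $D'$ are the fixed points of the compact map $u\mapsto(1-D'\partial_x^2)^{-1}[u(2-f*u)]$. At $u=1$, the identity minus its derivative has the simple eigenvalues $[D'k^2+\hat f(k)]/(1+D'k^2)$, with $k=0,k_*,2k_*,\dots$ For large $D'$ they are all positive, and Eq.~(\ref{large}) shows that $u=1$ is the only positive fixed point. By the a priori bounds, the Leray--Schauder degree of the set of positive fixed points is therefore $+1$ at $D'=D$ as well. There exactly one eigenvalue is negative, so $u=1$ has index $-1$. Another positive fixed point must exist, and it cannot be constant.

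For (iii), with $c$ as in Eq.~(\ref{main}) and $\mu\le c/2$,
\begin{equation}
-\frac1d\frac{dH}{dt}\ge c\min(A,A^2)-\mu A\ge\mu A-\frac{\mu^2}c .
\end{equation}
Since $H\ge0$, the long-time average of $A=\xi_L^2\mathcal A$ is at most $\mu/c$. For the lower bound, note that $\kappa\le4/5$ at the higher multiples of $\xi_L$. The degree argument thus gives a steady state of period $2\pi/k_L$, and its $A$ is $O(\mu)$. Averaging the steady equation for $v$ gives $\av w=(1-\mu)dA$. Hence $\av v=O(A)$ and $\|v\|_\infty=O(\sqrt A)$. With $y=w-v$, the same equation reads
\begin{equation}
\left[(1-\mu)\xi^2-\kappa\right]\hat v=(1-\mu)\widehat{v'^2}+\kappa\hat y .
\end{equation}
At the higher harmonics the bracket is at least $\max(\xi^2/2,|\kappa|)$. As $\|y'\|=\|wv'\|=O(A)$, the function $v$ differs from its first harmonic by $O(A)$ in $H^1$, and $|\hat v(\xi_L)|\ge c\sqrt A$. The square of a first harmonic contains no first harmonic, so at $\xi=\xi_L$ the right side is $O(A^{3/2})$. The bracket there is $-\mu\xi_L^2$, and we conclude that $A\ge c\mu$.

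For (iv), suppose first that $D<D_\infty$. The unstable positive wavenumbers form a bounded open set, and the neutral ones are finite in number because $\hat f$ is analytic. We can therefore choose $k_*$ near the top of the unstable set with all higher multiples strictly stable, and the degree argument gives a periodic pattern.

Now let $D\ge D_\infty$, and let $u$ be a solution defined for all real $x$ and $t$ that lies between two positive constants. In this paragraph and the next, $c$ and $C$ may depend on $u$ and on the parameters, but not on $N$ or $t$. Put $H_N=\int_{-N}^N(w-v)dx$, and let $b_N(t)$ be the supremum of $w^2+w_x^2$ within distance $2$ of $\pm N$. We have the local identity
\begin{equation}
(w-v)_t=D(wv_x)_x-Dv_x^2-w\,f*w .
\end{equation}
Cut $w$ off smoothly between $|x|=N$ and $N+1$, and extend it with a period $L\ge\max(L_0,2N+4)$. This changes the integral of the last two terms by $O(b_N)$. Since $D\ge D_L$, Eq.~(\ref{main}) yields
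\begin{equation}
\frac{dH_N}{dt}\le-c\int_{-N}^Nw^4dx+Cb_N . \label{line}
\end{equation}
For a steady state the left side vanishes and $b_N$ is bounded, so $w\in L^4$. Then $w$ and $w_x$ vanish at infinity, $b_N\to0$, and $w=0$.

If $D>D_\infty$, $\mathcal F_D$ is a convex combination of $\mathcal F_{D_\infty}\ge0$ and the functional in Eq.~(\ref{large}). We may then replace $w^4$ by $w^2$ in Eq.~(\ref{line}). As $H_N$ is bounded in time and comparable to $\int_{-N}^Nw^2dx$, it follows that
\begin{equation}
H_N(t)\le C\int_{-\infty}^te^{-c(t-t')}b_N(t')\,dt' .
\end{equation}
This is bounded in $N$, so $w(\cdot,t)\in L^2$ and $b_N(t)\to0$ for each $t$. Dominated convergence gives $w=0$. Finally, take any solution of the initial value problem, and any points with $t_j\to\infty$ and $|x_j|\le Vt_j$. By the bounds of Ref.~\cite{hr}, its translates by $(x_j,t_j)$ have a subsequence converging locally uniformly to a solution of the kind just considered. The limit is $1$, and the proof of Theorem 1 is complete.

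We have thus found the condition for patterns in both families, for disturbances of any size and on all sufficiently long rings. Within the range of Theorem 1, a pattern on the stable side of the boundary is always transient, however slowly it decays, and the onset shows no hysteresis. The numerical slopes of Ref.~\cite{fkk} are replaced by the laws (\ref{ratio}). Theorem 2 does not refer to these two families, and applies to any influence function whose rescaled transform obeys Eq.~(\ref{hyp}). We have not evaluated $D_0$ and $L_0$, and so do not claim that the particular simulations of Ref.~\cite{fkk} lie in the range covered. Cut-offs comparable to the diffusion length, zero-flux boundaries and two-dimensional colonies are not treated here. The last of these will need a different idea, since three critical wave vectors can resonate in the plane.

\begin{thebibliography}{99}
\bibitem{fisher} R. A. Fisher, Ann. Eugen. {\bf 7}, 355 (1937).
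\bibitem{fkk} M. A. Fuentes, M. N. Kuperman, and V. M. Kenkre, Phys. Rev. Lett. {\bf 91}, 158104 (2003); arXiv:nlin/0302043.
\bibitem{fkk2} M. A. Fuentes, M. N. Kuperman, and V. M. Kenkre, J. Phys. Chem. B {\bf 108}, 10505 (2004); arXiv:nlin/0311017.
\bibitem{hr} F. Hamel and L. Ryzhik, Nonlinearity {\bf 27}, 2735 (2014); arXiv:1307.3001.
\bibitem{fh} G. Faye and M. Holzer, J. Differential Equations {\bf 258}, 2257 (2015); arXiv:1409.8143.
\bibitem{nblm} D. J. Needham, J. Billingham, N. M. Ladas, and J. C. Meyer, arXiv:2304.10922.
\bibitem{bnpr} H. Berestycki, G. Nadin, B. Perthame, and L. Ryzhik, Nonlinearity {\bf 22}, 2813 (2009).
\bibitem{pouchol} C. Pouchol, C. R. Math. {\bf 356}, 644 (2018); arXiv:1801.05653.
\bibitem{mr} K. Mun and M. Rosenzweig, arXiv:2604.16288.
\bibitem{simon} B. Simon, \emph{Orthogonal Polynomials on the Unit Circle, Part 1} (American Mathematical Society, Providence, 2005), Chap.~1. On a ring of length $2\pi$ the gap condition is just $\av u=1$. The consequence $A\ge\av{w^2}$ of Eq.~(\ref{green}) is then the classical conformally invariant inequality saturated by Poisson kernels.
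\bibitem{dlmf} \emph{NIST Digital Library of Mathematical Functions}, Secs.~9.9, 10.6, 10.14, 10.19(iii) and 10.21.
\end{thebibliography}

\end{document}
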